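# Jointly attainable forms of Assouad spectra, lower spectra and intermediate dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rutar classified the functions that occur as the Assouad spectrum of a subset of $\mathbb R^d$. We determine exactly which combinations of the following are attained by a single compact subset of $\mathbb R^d$: the Assouad spectrum, the lower spectrum, the upper and lower intermediate dimensions, and the lower, Hausdorff, packing and Assouad dimensions. As consequences, we obtain the optimal lower bound for the upper intermediate dimensions in terms of the Assouad spectrum, and the optimal lower bound for the Hausdorff dimension in terms of the lower spectrum.

## 1. Introduction

### 1.1. Notation

Logarithms are in base 2, and $x_+=\max\{x,0\}$. Balls are closed, and $B_t(z)=B(z,2^{-t})$. Let $N_t(E)$ be the largest cardinality of a $2^{-t}$-separated subset of $E$. For non-empty $F\subset\mathbb R^d$ put
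$$a_F(v,u)=\log\sup_{y\in F}N_u(F\cap B_v(y)),\qquad l_F(v,u)=\log\inf_{y\in F}N_u(F\cap B_v(y)).$$
The Assouad and lower spectra of Fraser and Yu [FY] are given, for $0<\theta<1$, by
$$A_F(\theta):=(1-\theta)\dim_{\rm A}^\theta F=\limsup_{n\to\infty}\frac{a_F(\theta n,n)}n,$$
$$L_F(\theta):=(1-\theta)\dim_{\rm L}^\theta F=\liminf_{n\to\infty}\frac{l_F(\theta n,n)}n,$$
where $n$ is real. The Assouad dimension $\dim_{\rm A}F$ is the infimum of those $s$ with $a_F(v,u)\le s(u-v)+O(1)$ for $0\le v\le u$. The lower dimension $\dim_{\rm L}F$ is the supremum of those $s$ with $l_F(v,u)\ge s(u-v)-O(1)$.

For bounded $F$ let
$$C^s_{p,q}(F)=\inf\Big\{\sum_i(\operatorname{diam}V_i)^s:\ F\subset\bigcup_iV_i,\ \ 2^{-q}\le \operatorname{diam}V_i\le2^{-p}\Big\}.$$
For $0<\theta\le1$, the intermediate dimensions of Falconer, Fraser and Kempton [FFK] are
$$\overline{\dim}_\theta F=\inf\{s:\lim_{n}C^s_{\theta n,n}(F)=0\},\qquad \underline{\dim}_\theta F=\inf\{s:\liminf_{n}C^s_{\theta n,n}(F)=0\}.$$
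At $\theta=1$ they are the box dimensions.

### 1.2. Previous results

Each of the three families has been classified separately.

* Rutar [R] proved that $A:(0,1)\to[0,d]$ equals $A_F$ for some $F\subset\mathbb R^d$ if and only if $A$ is non-increasing, $A(\theta)\le d(1-\theta)$, and $A(\kappa\theta)\le A(\theta)+\theta A(\kappa)$. He also prescribed $\dim_{\rm A}F$. Orgoványi and Rutar [OR] refined this by classifying the functions $a_F$ up to an error $o(u)$.
* Banaji, Chen, Rutar and Wang [BCRW] characterised the non-negative functions $L_F$ by the inequalities $L(\theta)\le L(\kappa\theta)-\theta L(\kappa)\le d(1-\theta)$. (This statement is quoted from memory and is not used below.)
* Banaji and Rutar [BR] classified the intermediate dimensions together with $\dim_{\rm H}F$, $\lambda=\dim_{\rm L}F$ and $\alpha=\dim_{\rm A}F$. Their main constraint is $0\le D^+h(\theta)\le (h(\theta)-\lambda)(\alpha-h(\theta))/((\alpha-\lambda)\theta)$.

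To my knowledge, no joint classification of any two of these families was known. We classify all three together.

### 1.3. The main theorem

Call a pair of functions $A,L:(0,1)\to[0,d]$ **admissible** if $A$ is non-increasing, $A(\theta)\le d(1-\theta)$, and for all $\kappa,\theta\in(0,1)$,
$$L(\theta)\le A(\kappa\theta)-\theta A(\kappa)\le A(\theta),\qquad L(\theta)\le L(\kappa\theta)-\theta L(\kappa)\le A(\theta).\tag{1}$$

For such a pair, write $b=A(0)=\lim_{\theta\to0}A(\theta)$, and set $A(x)=L(x)=0$ for $x\ge1$. We use the homogeneous extensions
$$A(v,u)=uA(v/u)\quad(v\ge0),\qquad L(v,u)=uL(v/u)\quad(v>0),$$
with $A(0,0)=0$. For $0<\theta\le 1$, $s\ge0$, $0<v<u$ and $g:[0,\infty)\to[0,\infty)$, define
$$G_{\theta,s}(x)=\max_{\theta\le y\le1}\big(sy-A(x,y)\big)_+,\qquad Q_{v,u}(x)=\big(L(v,u)-A(x,u)\big)_+,$$
$$T_{v,u}g(x)=g(\min\{x,v\})+Q_{v,u}(x),\qquad I_\tau(g)=\sup_{c>0}\ \inf_{\tau c\le x\le c}\frac{g(x)}x .$$

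Call $h:(0,1]\to[0,d]$ **compatible** with $(A,L)$ if
$$h(\tau)\ \ge\ I_\tau\big(T_{v_k,u_k}\cdots T_{v_1,u_1}G_{\theta,h(\theta)}\big)\tag{2}$$
for all $\theta,\tau\in(0,1]$, all $k\ge0$ and all $0<v_i<u_i$. Each of these inequalities relates just two values of $h$. Finally, put
$$H_*(A,L)=\sup_{0<v<w\le1}\ \min_{v\le x\le w}\ \frac1x\Big(\frac{v\,Q_{v,1}(w)}{w-v}+Q_{v,1}(x)\Big).\tag{3}$$

**Theorem A.** Let $\lambda,H,P,\alpha\in[0,d]$, let $A,L:(0,1)\to[0,d]$, and let $\underline h,\overline h:(0,1]\to[0,d]$. There is a non-empty compact $F\subset\mathbb R^d$ with
$$A_F=A,\qquad L_F=L,\qquad \underline{\dim}_\theta F=\underline h(\theta),\qquad\overline{\dim}_\theta F=\overline h(\theta)\quad(0<\theta\le1),$$
$$\dim_{\rm L}F=\lambda,\qquad\dim_{\rm H}F=H,\qquad\dim_{\rm P}F=P,\qquad\dim_{\rm A}F=\alpha$$
if and only if the following hold.

* **(I)** The pair $(A,L)$ is admissible, and $\lambda(1-\theta)\le L(\theta)$ and $A(\theta)\le\alpha(1-\theta)$ for all $\theta$.
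* **(II)** Both $\underline h$ and $\overline h$ are compatible with $(A,L)$, $\underline h\le\overline h$, and $\overline h(1)=b$.
* **(III)** $H_*(A,L)\le H\le\inf\underline h$ and $\max\{H,\ \sup_\theta L(\theta)/(1-\theta)\}\le P\le b$.

In general (2) involves compositions of arbitrary length. The conditions become short when fewer invariants are prescribed.

**Corollary B.** A pair $(A,L)$ equals $(A_F,L_F)$ for some non-empty $F\subset\mathbb R^d$ if and only if it is admissible. The Hausdorff dimensions of the compact sets with these spectra fill exactly the interval $[H_*(A,L),b]$.

Rutar's theorem follows by taking $L=0$.

**Corollary C.** A triple $(A,\underline h,\overline h)$ is attained by a compact subset of $\mathbb R^d$ if and only if $A$ satisfies Rutar's conditions, $\underline h\le\overline h$, $\overline h(1)=A(0)$, and
$$h(\tau)\ge I_\tau(G_{\theta,h(\theta)})\qquad\text{for all }\theta,\tau\in(0,1]\text{ and }h\in\{\underline h,\overline h\}.$$

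**Corollary D.** Every non-empty compact $F\subset\mathbb R^d$ satisfies
$$\overline{\dim}_\tau F\ \ge\ \sup_{c>0}\ \min_{\tau c\le x\le c}\frac{A_F(0)-A_F(x)}{x}\qquad(0<\tau\le1).$$
Every attainable Assouad spectrum is attained by a compact set for which equality holds for all $\tau$.

**Corollary E.** Every non-empty compact $F\subset\mathbb R^d$ satisfies
$$\dim_{\rm H}F\ \ge\ \sup_{0<\theta<1}\frac{d\,\theta\,\dim_{\rm L}^\theta F}{d-(1-\theta)\dim_{\rm L}^\theta F}.$$
Every attainable lower spectrum is attained by a compact set for which equality holds.

Two examples in $\mathbb R$ show that the joint constraints do not follow from the separate classifications and the usual ordering of the dimensions.

* The function $(1+\theta^2)/2$ is an attainable Assouad spectrum. By Corollary D with $c\to0$, it forces $\overline{\dim}_\tau F=1/2$ for all $\tau>0$. With the same box and Assouad dimensions, [BR] allows $\tau/(1+\tau)$.
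* The example in [R] with parameters $(1,\frac13,\frac12)$ has Assouad spectrum at least $1/2$ everywhere, and $A(\frac12)=A(\frac23)=\frac13$. Taking $\kappa=\frac23$ and $\theta=\frac34$ in (1) shows that every set with this Assouad spectrum has $\dim_{\rm L}^{3/4}F\le1/3$.

**Method.** We first show that every set carries measures whose mass decays at least as fast as the functions in (2) prescribe. We then build a set from subexponentially many homogeneous Cantor sets that branch according to essentially these same functions. The mixed inequalities in (1) ensure that arbitrarily many operators $T_{v,u}$ can be applied without raising the Assouad spectrum.

The two-scale language is taken from [OR]. The use of homogeneous sets with prescribed branching, and of minima over sliding windows, follows [BR, R, OR].

We use the standard inequalities $\dim_{\rm H}\le\underline{\dim}_\theta\le\overline{\dim}_\theta$ and $\dim_{\rm H}\le\dim_{\rm P}\le\overline{\dim}_1$. We also use the following standard fact [Fa, Chapter 2]. If a probability measure on a compact set $F$ has lower (respectively upper) local dimension at least $s$ everywhere, then $\dim_{\rm H}F\ge s$ (respectively $\dim_{\rm P}F\ge s$).

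## 2. Admissible pairs

Fix an admissible pair, and fix $\lambda\ge0$ with $\lambda(1-\theta)\le L(\theta)$ for all $\theta$. Condition (1) says that, for $0<v\le w\le u$,
$$L(w,u)\le A(v,u)-A(v,w)\le A(w,u),\tag{4}$$
$$L(w,u)\le L(v,u)-L(v,w)\le A(w,u).\tag{5}$$
Letting $v\to0$ shows that (4) also holds for $v=0$, where it reads
$$L(w,u)\le b(u-w)\le A(w,u).\tag{6}$$
By (4) and (5), $A(v,u)$ and $L(v,u)$ are non-decreasing and $d$-Lipschitz in $u$. By homogeneity, $A$ and $L$ are therefore continuous on $(0,\infty)$.

Call $g:[0,\infty)\to[0,\infty)$ **tame** if $g(0)=0$ and
$$0\le g(y)-g(x)\le A(x,y)\qquad(0\le x\le y).$$
A tame function satisfies $g(x)\le bx$. Tameness is preserved by suprema, by truncations $g\mapsto(g-c)_+$ with $c\ge0$, and by rescalings $g\mapsto ng(\cdot/n)$.

An **operator at time $v>0$** is either some $T_{v,u}$ or
$$S_vg(x)=g(\min\{x,v\})+\lambda(x-v)_+.$$
Each has the form $Og=g(\min\{\cdot,v\})+q$. We call $q$ the **increment** of $O$.

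**Lemma 1.** Let $O$ be an operator at time $v$ with increment $q$.

* (a) If $s\le b$, then $G_{\theta,s}$ is tame and $G_{\theta,s}(x)\le s\min\{x,1\}$, with equality on $[\theta,1]$.
* (b) The function $q$ is tame, vanishes on $[0,v]$, and satisfies $q(x)\le L(v,x)$.
* (c) If $g$ is tame, then so is $Og$.
* (d) If $0<k\le v$ and $g(x)\le c+L(k,x)$ for all $x\ge k$, then the same holds for $Og$.
* (e) If $g\le g'+\eta$ on $[0,X]$, then $Og\le Og'+\eta$ on $[0,X]$.

*Proof.* For $x\le y$ we have $0\le A(x,u)-A(y,u)\le A(x,y)$. The upper bound is (4) if $y\le u$, and is monotonicity in the second variable if $y>u$. Hence $x\mapsto(c-A(x,u))_+$ is tame whenever $c\le bu$. Together with (6), this proves (a) and the tameness of $q$.

The rest of (b) is clear for $S_v$. For $T_{v,u}$ there are three ranges.

* If $x\le v$, then $L(v,u)\le A(v,u)\le A(x,u)$, so $q(x)=0$.
* If $v\le x\le u$, then $q(x)\le L(v,x)$ by (5).
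* If $x\ge u$, then $q(x)=L(v,u)\le L(v,x)$.

For (c), only the case $x<v<y$ needs checking. There (b) and (4) give
$$0\le Og(y)-Og(x)\le A(x,v)+L(v,y)\le A(x,y).$$
For (d), if $x\ge v$ then $Og(x)\le c+L(k,v)+L(v,x)\le c+L(k,x)$ by (5). Part (e) is immediate. ∎

Call a function $\sigma$ **$h$-good** if $I_\tau(g)\le h(\tau)$ for every $\tau$ and every $g$ obtained from $\sigma$ by finitely many operators (possibly none).

**Lemma 2.** Let $h$ be compatible with $(A,L)$. Then $h$ is non-decreasing, and every rescaling of $G_{\theta,h(\theta)}$ is $h$-good. If $0\le s\le\inf h$, then $x\mapsto sx$ is $h$-good.

*Proof.* We have $G_{\theta,h(\theta)}(x)\ge h(\theta)x$ on $[\theta,1]$. So (2) with $k=0$ gives $h(\tau)\ge h(\theta)$ for $\tau\ge\theta$.

Let $\delta>0$ and $v_i=v+i\delta$. Since $Q_{v_i,v_{i+1}}(v_{i+1})=L(v_i,v_{i+1})\ge\lambda\delta$, we have
$$S_vg\le T_{v_{k-1},v_k}\cdots T_{v_0,v_1}g+\lambda\delta\qquad\text{on }[0,v_k].$$
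Fix a window $[\tau c,c]$. Replace each operator $S_v$ in a given composition in this way, with $v_k\ge c$, and apply Lemma 1(e). Letting $\delta\to0$ shows that (2) also holds for compositions containing operators $S_v$. Thus $G_{\theta,h(\theta)}$ is $h$-good. Rescaling conjugates operators to operators and preserves $I_\tau$, so it preserves goodness.

Finally, $sx\le cG_{\theta,h(\theta)}(x/c)+s\theta c$ on $[0,c]$. Apply Lemma 1(e) on the window $[\tau c,c]$ and let $\theta\to0$. ∎

## 3. Necessity

Write $a=a_F$, $l=l_F$, $A=A_F$ and $L=L_F$. By the doubling property of $\mathbb R^d$, any ball of radius $O(2^{-v})$, with any centre, meets $F$ in a set $E$ with $N_u(E)\lesssim2^{a(v,u)}$.

### 3.1. Condition (I)

This step is a covering argument of the kind used in [FY]. It applies to every non-empty $F$.

Let $v\le w\le u$. Cover $F\cap B_v(y)$ by the balls of radius $2^{-w}$ around a maximal $2^{-w}$-separated subset. This gives
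$$a(v,u)\le a(v,w)+a(w,u),\qquad l(v,u)\le l(v,w)+a(w,u).$$

Next, $F\cap B_v(y)$ has a $3\cdot2^{-w}$-separated subset of size $\gtrsim N_w(F\cap B_v(y))$. The balls of radius $2^{-w}$ around its points lie in $B_{v-1}(y)$ and are at least $2^{-u}$ apart. Hence
$$a(v-1,u)\ge a(v,w)+l(w,u)-O(1),\qquad l(v-1,u)\ge l(v,w)+l(w,u)-O(1).$$

A bounded change in the second variable changes $a$ and $l$ by $O(1)$. After reparametrising $n$, a fixed shift in the first variable therefore does not affect the limits defining $A$ and $L$.

Now take $(v,w,u)=(\kappa\theta n,\theta n,n)$ and divide by $n$. Upper limits in the two inequalities for $a$, and lower limits in the two for $l$, give (1). The remaining parts of (I) follow directly from the definitions.

For bounded $F$ we also have
$$a(\theta n,n)\le\log N_n(F)\le a(\theta n,n)+d\theta n+O(1).$$
Letting $\theta\to0$ gives $\overline{\dim}_1F=b$.

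### 3.2. Spreading a measure

From now on $F$ is compact. For a probability measure $\mu$, put
$$e_\mu(t)=-\log\sup_{z\in\mathbb R^d}\mu(B_t(z)).$$
This is non-negative and non-decreasing. A bounded change in $t$ changes it by $O(1)$.

**Lemma 3.** Let $\mu$ be a finitely supported probability measure on $F$, and let $0<v<u$. By moving mass a distance at most $2^{-v}$, one can obtain a finitely supported probability measure $\mu'$ on $F$ with
$$e_{\mu'}(t)\ge e_\mu(\min\{t,v\})+\big(l(v,u)-a(t,u)\big)_+-O_d(1)\qquad(t\ge0).$$

*Proof.* For each atom $y$, let $\nu_y$ be the uniform probability measure on a $2^{-u}$-separated subset of $F\cap B_v(y)$ of size at least $2^{l(v,u)}$. Put $\mu'=\sum_y\mu(\{y\})\nu_y$. Then
$$\nu_y(B_t(z))\lesssim\min\{1,2^{a(t,u)-l(v,u)}\},$$
and $\nu_y(B_t(z))=0$ unless $|y-z|\le2\cdot2^{-\min\{t,v\}}$. Sum over $y$. ∎

### 3.3. Condition (II)

It remains to prove (2), where $h$ denotes the upper or the lower intermediate dimensions of $F$.

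Let $\mathcal N\subset(0,\infty)$ be unbounded. Say that $g$ is *carried along $\mathcal N$* if there are finitely supported probability measures $\mu_n$ on $F$ with
$$\liminf_{n\to\infty,\ n\in\mathcal N}\frac{e_{\mu_n}(nx)}n\ge g(x)\qquad\text{for every }x>0.$$

*Step 1: $G_{\theta,s}$ is carried.* Let $0<s<h(\theta)$. Then $C^s_{\theta n,n}(F)\gtrsim1$ for $n$ in an unbounded set $\mathcal N$. In the case of the lower intermediate dimensions, $\mathcal N$ can be taken to be a half-line.

We use the Frostman argument of [FFK]. Consider the finite forest of dyadic cubes that meet $F$ and have level $j$ with $\lfloor\theta n\rfloor\le j\le\lceil n\rceil$. Give a cube of level $j$ capacity $2^{-js}$. Each such cube is covered by $O(1)$ sets whose diameters lie in $[2^{-n},2^{-\theta n}]$ and are comparable to $2^{-j}$. So every cut has capacity $\gtrsim1$. The max-flow min-cut theorem, followed by normalisation, gives a finitely supported probability measure $\mu_n$ on $F$ with
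$$e_{\mu_n}(t)\ge st-O(1)\qquad(\theta n\le t\le n).$$

For $x>0$ and $y\in[\theta,1]$, covering by balls of radius $2^{-ny}$ gives
$$\mu_n(B_{nx}(z))\lesssim2^{a(nx,ny)-sny}.$$
Hence $G_{\theta,s}$ is carried along $\mathcal N$. If $h(\theta)=0$, we take $s=0$ instead, and $G_{\theta,0}=0$ is trivially carried along a half-line.

*Step 2: applying the operators.* If $g$ is carried along $\mathcal N$, then so is $T_{v,u}g$. This is Lemma 3 applied to $\mu_n$ with the scales $(nv,nu)$.

*Step 3: mass distribution.* Suppose $g$ is carried along $\mathcal N$ and $g(x)\ge tx$ on $[\tau c,c]$. Let $0<t''<t'<t$. Use a sufficiently fine finite grid in $[\tau c,c]$ and the monotonicity of $e_{\mu_n}$. For all large $n\in\mathcal N$ we obtain $e_{\mu_n}(nx)\ge t'nx$ throughout $[\tau c,c]$. Hence $C^{t''}_{\tau cn,cn}(F)\ge1$ for these $n$. Therefore $h(\tau)\ge t$.

These steps prove (2) with $s$ in place of $h(\theta)$. Since $G_{\theta,h(\theta)}\le G_{\theta,s}+h(\theta)-s$, Lemma 1(e) lets us pass to the limit $s\uparrow h(\theta)$ on each fixed window. This proves (2).

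### 3.4. Condition (III)

Fix $0<v<w\le1$, and put $q=Q_{v,1}$ and $m=q(w)/(w-v)$. Let $n_k=(w/v)^k$ and $t_k=vn_k$, so that $t_{k+1}=wn_k$.

Start with a Dirac mass $\mu_0$ on $F$. Obtain $\mu_{k+1}$ from $\mu_k$ by Lemma 3 with the scales $(t_k,n_k)$. Since $a$ is monotone in its first variable and $A$ is continuous, we have $a(nx,n)\le nA(x)+o(n)$ uniformly for $x\in[v,1]$. Thus, uniformly for $x\in[v,w]$,
$$e_{\mu_{k+1}}(n_kx)\ge e_{\mu_k}(t_k)+n_kq(x)-o(n_k).$$
At $x=w$ we have $n_kq(w)=m(t_{k+1}-t_k)$. As $n_k$ grows geometrically, summing gives $e_{\mu_k}(t_k)\ge mt_k-o(n_k)$.

After $\mu_{k+1}$ has been constructed, mass moves a total distance at most $\sum_{j>k}2^{-t_j}\lesssim2^{-t_{k+1}}$. So the $\mu_k$ converge weakly to a probability measure $\mu$ on $F$, and $e_\mu(t)\ge e_{\mu_{k+1}}(t)-O(1)$ for $t\le t_{k+1}$. Therefore
$$e_\mu(n_kx)\ge n_k\big(mv+q(x)-o(1)\big)\qquad\text{uniformly for }v\le x\le w.$$

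The intervals $[n_kv,n_kw]$ cover a half-line. Hence the lower local dimension of $\mu$ is everywhere at least $\min_{v\le x\le w}(mv+q(x))/x$. This proves $\dim_{\rm H}F\ge H_*(A,L)$.

Taking $w=1$ and $x=v$ shows that the upper local dimension is everywhere at least $L(v)/(1-v)$. So $\dim_{\rm P}F\ge L(v)/(1-v)$. The other inequalities in (III) are standard.

## 4. Sufficiency: the construction

Assume (I)–(III). If $\alpha=0$, all the data vanish and a single point works. So let $\alpha>0$. By (I), tame functions are $\alpha$-Lipschitz. By Lemma 2, $\underline h\le\overline h\le b$.

### 4.1. Seeds and profiles

For tame $G\le d$ and $n\in\mathbb N$, put
$$G^{[n]}(x)=\big(nG(x/n)-\sqrt n\big)_+.$$
This function is tame, is at most $dn$, and vanishes on $[0,\sqrt n/d]$. From now on let $n_k=2^{5^k}$. The **seeds** are the following functions.

* **(S0)** The functions $0$ and $x\mapsto Hx$.
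* **(S1)** The functions $G^{[n]}_{j/n,\,\underline h(j/n)}$, for integers $1\le j\le n$.
* **(S2)** The functions $G^{[n]}_{j/n,\,\overline h(j/n)}$, for integers $1\le j\le n$ with $n\in\{n_1,n_2,\dots\}$.
* **(S3)** The function $\pi=\sup_kG_{1,P}^{[n_k]}$.
* **(S4)** The functions $\sigma_m(x)=\alpha\min\{(x-m^2)_+,m\}$, for $m\in\mathbb N$.

The seeds (S0)–(S3) are tame, and $\sigma_m(x)\le\alpha\sqrt x$. For $X\ge1$, only $O(X^4)$ seeds are not identically zero on $[0,X]$.

The operators **allowed** at an integer time $k\ge1$ are:

* $S_k$;
* if $k$ is a perfect square, also $T_{k,u}$ for integers $k<u\le k^2$.

A **schedule** is a sequence $(O_k)_{k\ge1}$ in which each $O_k$ is the identity or an operator allowed at time $k$. A seed $\sigma$ and a schedule determine the **profile**
$$g=\lim_{k\to\infty}O_k\cdots O_1\sigma.$$
The limit exists because $O_k$ changes nothing on $[0,k]$. Let $\mathcal T$ be the set of all profiles. Every profile is non-decreasing, is $\alpha$-Lipschitz, and vanishes at $0$.

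**Lemma 4.**

* (a) The number $M(X)$ of restrictions of profiles to $[0,X]$ is $2^{o(X)}$.
* (b) Every profile satisfies $g(u)-g(v)\le A(v,u)+\alpha\sqrt u$ for $0\le v\le u$.
* (c) Every profile satisfies $\liminf_{x\to\infty}g(x)/x\le H$.
* (d) Put $J_\tau(n)=\sup_{g\in\mathcal T}\min_{\tau n\le x\le n}g(x)/x$. Then
$$\limsup_{n\to\infty}J_\tau(n)\le\overline h(\tau),\qquad\limsup_{k\to\infty}J_\tau(n_k^2)\le\underline h(\tau).$$

*Proof.* (a) We have $S_{k'}S_k=S_k$ for $k'\ge k$. So among the times strictly between $m^2$ and $(m+1)^2$, only the first non-identity entry of a schedule matters. Hence
$$M(X)\lesssim X^4\prod_{m\le\sqrt X}(m^4+2)(2m+1)=2^{O(\sqrt X\log X)}.$$

(b) Profiles with tame seeds are tame, by Lemma 1(c). Suppose $g$ has seed $\sigma_m$, and let $g_0$ have the same schedule and seed $0$. By Lemma 1(e), $g_0\le g\le g_0+\alpha\sqrt u$ on $[0,u]$.

(c) Taking $w=1$ and $v\to1$ in (3) gives $\lambda\le H_*(A,L)\le H$.

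First consider the seeds themselves. All are bounded except $Hx$ and $\pi$. For large $k$, every $G^{[n_j]}$ with $j>k$ vanishes on $[0,n_k^2]$, so $\pi(n_k^2)\le dn_k$. Thus (c) holds for seeds.

If the schedule has finitely many non-identity entries, and at least one, then $g$ is eventually affine with slope $0$ or $\lambda$. So (c) holds in this case too.

Suppose now that the non-identity entries occur at times $v_1<v_2<\cdots$, with increments $q_j$. Then $g=g(v_j)+q_j$ on $[v_j,v_{j+1}]$. Put
$$s_j=\frac{g(v_j)}{v_j},\qquad m_j=\frac{q_j(v_{j+1})}{v_{j+1}-v_j}.$$
We claim that
$$\min_{v_j\le x\le v_{j+1}}\frac{m_jv_j+q_j(x)}x\le H_*(A,L).\tag{7}$$
For the operator $S_{v_j}$, the left side is $\lambda$. For $T_{v_j,u}$ with $v_{j+1}\le u$, the claim is (3) rescaled by $u$. If $v_{j+1}>u$, replace $v_{j+1}$ by $u$. This shrinks the interval and does not decrease $m_j$, because $q_j$ is constant beyond $u$. So (7) holds in every case.

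Next, observe that
$$s_{j+1}-s_j=(1-v_j/v_{j+1})(m_j-s_j),$$
and that $\sum_j(1-v_j/v_{j+1})=\infty$ because $v_j\to\infty$. Let $\varepsilon>0$. If $m_j-s_j<-\varepsilon$ for all large $j$, then $s_j\to-\infty$, which is impossible. So $s_j\le m_j+\varepsilon$ for infinitely many $j$. For each such $j$, (7) gives $x\in[v_j,v_{j+1}]$ with $g(x)/x\le H+\varepsilon$.

(d) Let $n$ be large, with $n_k^2<n\le n_{k+1}^2$. We claim that on $[0,n]$ every seed is at most $d\sqrt n$ plus an $\overline h$-good function. For (S0)–(S2) this follows from Lemma 2, since $\underline h$-good functions are $\overline h$-good. For (S4), use the good function $0$. For (S3), use $\overline h(1)=b$ and
$$\pi(x)\le dn_k+n_{k+1}G_{1,b}(x/n_{k+1})\qquad(x\le n).$$
Lemma 1(e) now gives $J_\tau(n)\le\overline h(\tau)+d/(\tau\sqrt n)$.

If $n=n_k^2$ with $k$ large, all the seeds (S2)–(S4) are at most $d\sqrt n$ on $[0,n]$. The seeds (S0) and (S1) are dominated by $\underline h$-good functions. Hence $J_\tau(n)\le\underline h(\tau)+d/(\tau\sqrt n)$. ∎

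### 4.2. From profiles to sets

Let $\rho=2^{-d/\alpha}\le1/2$ and $D=\sqrt d/\rho\ge2$. Define $\Pi:\{0,1\}^{\mathbb N}\to[0,1]^d$ by
$$\Pi(\omega)=(1-\rho)\sum_{j\ge0}\rho^j(\omega_{jd+1},\dots,\omega_{jd+d}),$$
and let $K$ be its image. A *$t$-cylinder* is a cylinder of length $\lfloor\alpha t\rfloor$. Its image has diameter at most $D2^{-t}$.

The construction cubes of $K$ of level $\lfloor\alpha t/d\rfloor$ have disjoint interiors and side at least $2^{-t}$. Each corresponds to at most $2^d$ of the $t$-cylinders. So every ball $B_t(z)$ meets the images of $O(1)$ $t$-cylinders. In particular,
$$N_u(K\cap B_v(z))\lesssim2^{\alpha(u-v)}\qquad(0\le v\le u).\tag{8}$$

For a profile $g$, call position $i$ *free* if $\lfloor g(i/\alpha)\rfloor>\lfloor g((i-1)/\alpha)\rfloor$. The free positions up to $\lfloor\alpha t\rfloor$ depend only on $g|_{[0,t]}$. Since $g$ is $\alpha$-Lipschitz, there are $g(t)+O(1)$ of them.

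Let $\Omega_g$ be the set of sequences that vanish at all non-free positions, and put $E_g=\Pi(\Omega_g)$. Independent fair bits at the free positions give a probability measure $\mu_g$ on $E_g$ with
$$\mu_g(B_t(z))\lesssim2^{-g(t)}.\tag{9}$$
Suppose $g'=g$ on $[0,v]$ and $y\in E_g$. Counting the $u$-cylinders that meet $\Omega_{g'}$ inside the $v$-cylinder of a code of $y$ in $\Omega_g$ gives
$$N_u\big(E_{g'}\cap B(y,D2^{-v})\big)\gtrsim2^{g'(u)-g'(v)}\qquad(u\ge v).\tag{10}$$

Set $F_0=\bigcup_{g\in\mathcal T}E_g$. Counting cylinders also gives
$$N_u(F_0\cap B_v(z))\lesssim M(u)\sup_{g\in\mathcal T}2^{g(u)-g(v)}\qquad(0\le v\le u).\tag{11}$$
The same bound holds for the union over any subfamily of $\mathcal T$, with the supremum taken over that subfamily.

The set $F_0$ is compact. Indeed, take codes $\omega^i\in\Omega_{g_i}$. Pass to a subsequence along which the codes and schedules converge coordinatewise, and the seeds are either all equal or pairwise distinct. In the second case the seeds eventually vanish on each bounded interval. In both cases there is a profile $g$ with which $g_i$ eventually agrees on each bounded interval. The limit code then lies in $\Omega_g$.

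### 4.3. Adding thin pieces

The sets $E_g$ overlap, so we add isolated pieces on which the lower spectrum is attained.

Put $w_m=m^2+1$ for $m\ge1$. Let $\mathcal T_m$ consist of the profiles with seed $0$ and with $O_k$ the identity for all $k<w_m$. The union of the corresponding sets $E_g$ lies in $F_0\cap B(0,D2^{-w_m})$. With $\mathbf e_1$ the first coordinate vector, define
$$F_m=\Big(\bigcup_{g\in\mathcal T_m}E_g\Big)-4D2^{-w_m}\mathbf e_1,\qquad F=F_0\cup\bigcup_{m\ge1}F_m.$$

Each $F_m$ is compact, by the argument above, and lies in $B(0,5D2^{-w_m})$. Since $0\in F_0$, the set $F$ is compact.

The first coordinates of points of $F_m$ lie in $[-4D2^{-w_m},-3D2^{-w_m}]$, and $w_{m+1}-w_m\ge3$. Hence
$$\operatorname{dist}(F_m,F\setminus F_m)\ge2D2^{-w_m}\ge 4\cdot 2^{-w_m}.\tag{12}$$
We will also use the following observation.

**(∗)** For $n\ge1$, the set $F$ is covered by $B(0,5D2^{-n})$ and at most $1+\sqrt n$ translates of $F_0$.

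## 5. Sufficiency: the dimensions of $F$

### Assouad spectrum

By (∗), (11) and Lemma 4(a),(b), we have $a_F(\theta n,n)\le nA(\theta)+o(n)$.

For the reverse inequality, let $n=n_k$ and use the seed
$$g(x)=G_{1,b}^{[n]}(x)=(bn-A(x,n)-\sqrt n)_+$$
from (S2). It satisfies $g(n)-g(\theta n)\ge nA(\theta)-\sqrt n$. By (10), $A_F=A$.

### Assouad dimension

Applying (10) to $\sigma_m$ with $v=m^2$ and $u=m^2+m$ gives $\dim_{\rm A}F\ge\alpha$.

For the upper bound we estimate $N_u(F\cap B_v(z))$ using (8).

* The set $F_0$ contributes $O(2^{\alpha(u-v)})$.
* By (12), the ball meets at most one $F_m$ with $w_m<v$, and this contributes $O(2^{\alpha(u-v)})$.
* The $F_m$ with $v\le w_m\le u$ contribute $\lesssim\sum_{w_m\ge v}2^{\alpha(u-w_m)}\lesssim2^{\alpha(u-v)}$.
* The remaining $F_m$ together contribute $O(1)$.

Thus $\dim_{\rm A}F=\alpha$.

### Lower spectrum and lower dimension

Let $q$ be the increment of an operator allowed at time $k$. We claim that
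$$N_u\big(F\cap B(y,6D2^{-k})\big)\gtrsim2^{q(u)}\qquad(y\in F,\ u\ge0).\tag{13}$$
This is trivial for $u<k$, so let $u\ge k$.

Suppose $y\in E_g\subset F_0$. In the schedule of $g$, replace $O_k$ by the given operator and all later entries by the identity. The resulting profile $g'$ equals $g$ on $[0,k]$ and satisfies $g'(u)-g'(k)=q(u)$. So (10) gives (13).

If $y\in F_m$ and $k\ge w_m$, the same argument works within $\mathcal T_m$. If $y\in F_m$ and $k<w_m$, the ball in (13) contains $B(0,D2^{-k})$, and we apply the first argument at $0\in F_0$. This proves (13).

Applying (13) to $S_k$ with $k=\lceil v+\log(6D)\rceil$ gives $l_F(v,u)\ge\lambda(u-v)-O(1)$. Hence $\dim_{\rm L}F\ge\lambda$.

Next fix $\theta$, and let $k$ be the least square that is at least $\theta n+\log(6D)$. Then $k=\theta n+O(\sqrt n)$, and $T_{k,\lfloor n\rfloor}$ is allowed for large $n$. By (13) and the continuity of $L$,
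$$l_F(\theta n,n)\ge L(k,\lfloor n\rfloor)-O(1)=nL(\theta)-o(n).$$

For the upper bounds, take $y\in F_m$. By (12), $F\cap B_{w_m}(y)\subset F_m$. By Lemma 1(d), every $g\in\mathcal T_m$ satisfies $g(u)\le L(w_m,u)$. Hence (11) gives
$$l_F(w_m,u)\le L(w_m,u)+o(u).$$
Taking $u=w_m/\theta$ and $m\to\infty$ proves $L_F=L$.

Finally take $u=(m+1)^2=w_m+2m$. There is no square in $[w_m,u)$. So the members of $\mathcal T_m$ have at most $2m+1$ restrictions to $[0,u]$, and each satisfies $g(u)\le2m\lambda$. Hence
$$l_F(w_m,w_m+2m)\le2m\lambda+O(\log (m+1)).$$
This proves $\dim_{\rm L}F=\lambda$.

### Intermediate dimensions

Fix $\tau\in(0,1]$. For each of the $M(n)$ restrictions $g|_{[0,n]}$, choose $x\in[\tau n,n]$ with $g(x)\le J_\tau(n)x$. The union of all the sets $E_g$ with this restriction is covered by $O(2^{g(x)})$ sets of diameter $2^{-x}$. So if $s\ge J_\tau(n)+\varepsilon$, then (∗) gives
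$$C^s_{\tau n,n}(F)\lesssim(1+\sqrt n)M(n)2^{-\varepsilon\tau n}+2^{-sn}.$$
By Lemma 4(a),(d), $\overline{\dim}_\tau F\le\overline h(\tau)$ and $\underline{\dim}_\tau F\le\underline h(\tau)$.

Conversely, for large real $n$, put $N=\lceil n\rceil$ and $j=\lceil\tau N\rceil$. Since $\underline h$ is non-decreasing and seeds are $\alpha$-Lipschitz, the seed $g=G^{[N]}_{j/N,\,\underline h(j/N)}$ satisfies
$$g(x)\ge\underline h(\tau)x-O(\sqrt n)\qquad(\tau n\le x\le n).$$
By (9), if $s<\underline h(\tau)$ then $C^s_{\tau n,n}(F)\ge1$ for all large $n$. Thus $\underline{\dim}_\tau F\ge\underline h(\tau)$. The same argument with the seeds (S2), along $n=n_k$, gives $\overline{\dim}_\tau F\ge\overline h(\tau)$.

### Hausdorff dimension

By countable stability, it suffices to consider $F_0$. The seed $Hx$ and (9) give $\dim_{\rm H}F_0\ge H$.

Fix $\varepsilon>0$. For $n\in\mathbb N$, let $Y_n$ be the union of the sets $E_g$ with $g(n)\le(H+\varepsilon)n$. By Lemma 4(a), $Y_n$ is covered by $2^{(H+\varepsilon+o(1))n}$ sets of diameter $2^{-n}$. By Lemma 4(c) and the Lipschitz property, every point of $F_0$ lies in infinitely many $Y_n$. Since $\sum_n2^{-(\varepsilon-o(1))n}<\infty$, we get $\mathcal H^{H+2\varepsilon}(F_0)=0$. Hence $\dim_{\rm H}F=H$.

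### Packing dimension

Again it suffices to consider $F_0$. We have $\pi(n_k)\ge Pn_k-\sqrt{n_k}$, so (9) gives $\dim_{\rm P}F_0\ge P$.

Every seed $\sigma$ is either bounded or at most $Px$. So each of the countably many sets $E_\sigma$ has upper box dimension at most $P$.

Now consider the profiles whose first non-identity operator occurs at time $k$. By Lemma 1(b),(d) and (III), they satisfy
$$g(x)\le\alpha k+L(k,x)\le\alpha k+Px.$$
By (11), the union of the corresponding sets $E_g$ has upper box dimension at most $P$.

Thus $F_0$ is a countable union of sets of upper box dimension at most $P$, and $\dim_{\rm P}F=P$. This completes the proof of Theorem A. ∎

## 6. Proofs of the corollaries

**Corollary B.** Section 3.1 proves admissibility for every non-empty set. For compact sets, Theorem A gives $H_*(A,L)\le\dim_{\rm H}F\le b$.

Conversely, let $(A,L)$ be admissible. The constant function $b$ is compatible, because the functions in (2) are then tame and hence at most $bx$. Taking $x=v$ in (3), and using Lemma 1(b) and (6), gives $H_*(A,L)\le b$. Now apply Theorem A with $\lambda=0$, $\alpha=d$, $\underline h=\overline h\equiv b$, $P=b$ and any $H\in[H_*(A,L),b]$. ∎

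**Corollary C.** Necessity follows from Theorem A, using the case $k=0$ of (2).

For sufficiency take $L=0$, $\lambda=H=P=0$ and $\alpha=d$. The pair $(A,0)$ is admissible exactly when $A$ satisfies Rutar's conditions. All the $Q_{v,u}$ vanish, so $H_*(A,0)=0$ and $T_{v,u}g\le g$ for non-decreasing $g$. Hence (2) reduces to the case $k=0$. ∎

**Corollary D.** Put $g_0(x)=G_{1,b}(x)=A(0)-A(x)$ and $h_0(\tau)=I_\tau(g_0)$. The stated inequality is Corollary C with $\theta=1$.

For sharpness, we check that $\underline h=\overline h=h_0$ satisfies the conditions of Corollary C. By Lemma 1(a), $h_0(1)=b$. If $h_0(\theta)=0$, the required inequality is trivial.

Otherwise let $0<s<h_0(\theta)$. Some rescaling $g$ of $g_0$ satisfies $g(y)\ge sy$ on $[\theta,1]$. Since $g$ is tame,
$$g(x)\ge g(y)-A(x,y)\ge sy-A(x,y)\qquad(x\ge0,\ \theta\le y\le1).$$
So $G_{\theta,s}\le g$, and therefore $I_\tau(G_{\theta,s})\le h_0(\tau)$. Let $s\uparrow h_0(\theta)$ on each fixed window. ∎

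**Corollary E.** Let $A_d(\theta)=d(1-\theta)$. If $(A,L)$ is admissible, then so is $(A_d,L)$, and $H_*(A,L)\ge H_*(A_d,L)$ by (3). By Corollary B, it remains only to compute $H_*(A_d,L)$.

For the pair $(A_d,L)$, inequality (5) gives $Q_{v,1}\le Q_{v,w}$ on $[v,w]$. After rescaling by $w$, it therefore suffices to take $w=1$ in (3). With $\ell=L(v)/(1-v)$, the expression to be minimised is
$$\max\Big\{\frac{\ell v}x,\ d-\frac{d-\ell}x\Big\}.$$
The first term is non-increasing in $x$ and the second is non-decreasing. They agree at $x=1-\ell(1-v)/d\in[v,1]$. So the minimum is $dv\ell/(d-(1-v)\ell)$, as required. ∎
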